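\documentclass[11pt]{article}
\usepackage[letterpaper, margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\normT}[1]{\left\|#1\right\|_{\mathbb T}}

\title{Growth thresholds for monochromatic solutions of $x+y=f(z)$}
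\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the growth rate up to which parity is the only obstruction to solving $x+y=f(z)$ in two-colorings of $\N$, settling a question of Liu, Pach, and S\'andor. Call the equation $2$-Ramsey if every $2$-coloring has infinitely many monochromatic solutions. We prove that, if $f$ is strictly increasing, has polynomial growth and satisfies $f(n+1)/f(n)\to1$, then the equation is $2$-Ramsey if and only if $f$ takes infinitely many even values. In particular, this applies to $x+y=\floor{z^c}$ for every real $c>1$. The statement becomes false if polynomial growth is relaxed to $f(n)\le n^{\omega(n)}$, however slowly $\omega$ tends to infinity. Under the weaker condition $f(n+1)/f(n)\le1+1/K$, the critical exponent of growth is $2K+O(1)$.

We also find a transition among smooth functions. For $f(z)=2\floor{\exp(z^\beta)/2}$, the equation is $2$-Ramsey for every $\beta\in(0,1/100]$, and fails to be $2$-Ramsey for almost every $\beta\in(1/3,1)$.
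\end{abstract}

\begin{center}
\begin{minipage}{0.92\textwidth}
\noindent\textbf{2020 Mathematics Subject Classification.}
Primary 05D10; Secondary 11B75, 11J71.

\smallskip
\noindent\textbf{Keywords.}
Monochromatic solutions, polynomial Schur theorem, Hardy-field sequences, rounding maps, linear recurrences.
\end{minipage}
\end{center}

\section{Introduction and main results}

\subsection{Background and the question of Liu--Pach--S\'andor}

This paper concerns monochromatic solutions of the equation
\begin{equation}\label{eq:main}
x+y=f(z),\qquad x,y,z\in\N=\{1,2,\dots\},
\end{equation}
where $f:\N\to\Z$. We say that \eqref{eq:main} is \emph{$2$-Ramsey} if for every $2$-coloring of $\N$ it has infinitely many solutions in which $x,y,z$ have the same color. The variables need not be distinct. We call $f$ \emph{increasing} if $f(n+1)>f(n)$ for all large $n$, and of \emph{polynomial growth} if $f(n)\le n^C$ for some $C$ and all large $n$.

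For $f(z)=z$, Schur's theorem gives monochromatic solutions for any finite number of colors. For nonlinear $f$ the number of colors matters. Green and Lindqvist~\cite{GL19} found a $3$-coloring in which $x+y=z^2$ has only the monochromatic solution $x=y=z=2$, and proved that this equation is $2$-Ramsey. Pach~\cite{Pach18} then gave a short combinatorial proof of the second statement.

With two colors there is an evident obstruction. If $f(n)$ is odd for all large $n$, then coloring by parity leaves only finitely many monochromatic solutions. Liu, Pach, and S\'andor showed that for integer polynomials nothing else can go wrong.

\begin{theorem}[Liu--Pach--S\'andor, \cite{LPS22}]\label{thm:LPS}
Let $p\in\Z[z]$ be nonconstant, with positive leading coefficient. Then $x+y=p(z)$ is $2$-Ramsey if and only if $p(1)p(2)$ is even.
\end{theorem}

More is known if the color of $z$ is disregarded. Khalfalah and Szemer\'edi~\cite{KS06} treated that problem for integer polynomials and any finite number of colors. Bergelson, Pan, and Rodr\'iguez-Mart\'in~\cite{BPR26} extended their theorem to integer parts of Hardy-field functions of polynomial growth. In both cases parity is again the only obstruction.

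Liu, Pach, and S\'andor observed that rapid growth is a second obstruction: the equation $x+y=2^z$ is not $2$-Ramsey. They asked whether Theorem~\ref{thm:LPS} extends to general functions that grow more slowly. We state their question in the following form.

\begin{question}[{cf.\ \cite[Section~5.2]{LPS22}}]\label{ques}
Let $f:\N\to\N$ be increasing, take infinitely many even values, and satisfy $f(n+1)/f(n)\to1$. Must $x+y=f(z)$ be $2$-Ramsey?
\end{question}

\subsection{Main results}

Theorems~\ref{thm:A} and~\ref{thm:B} show that polynomial growth is the dividing line for Question~\ref{ques}. The positive half needs no algebraic structure, smoothness or equidistribution.

\begin{mainthm}[Polynomial growth]\label{thm:A}
Let $f:\N\to\Z$ be increasing and of polynomial growth, and suppose that $f(n+1)/f(n)\to1$. Then $x+y=f(z)$ is $2$-Ramsey if and only if $f$ takes infinitely many even values.
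\end{mainthm}

\begin{mainthm}[Negative answer to Question~\ref{ques}]\label{thm:B}
Let $\omega:\N\to\R$ tend to infinity. There is a strictly increasing $f:\N\to2\N$, with $f(n+1)/f(n)\to1$ and $f(n)\le n^{\omega(n)}$ for all large $n$, such that $x+y=f(z)$ is not $2$-Ramsey.
\end{mainthm}

If consecutive ratios are only bounded by $1+1/K$, the threshold occurs at a finite exponent, which we locate between $2K-3$ and $2K+1$. Write
\[
\deg f:=\limsup_{n\to\infty}\frac{\log f(n)}{\log n}.
\]

\begin{mainthm}[Critical exponent]\label{thm:C}
Let $K\ge3$ be an integer. Let $\mathcal F_K$ be the set of increasing $f:\N\to\Z$ that take infinitely many even values and satisfy $f(n+1)\le(1+1/K)f(n)$ for all large $n$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $f\in\mathcal F_K$ and $\deg f<2K-3$, then $x+y=f(z)$ is $2$-Ramsey.
\item There is $f\in\mathcal F_K$, with only even values and $\deg f\le2K+1$, such that $x+y=f(z)$ is not $2$-Ramsey.
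\end{enumerate}
\end{mainthm}

Following~\cite{ORXZ26}, we call $\rho:\R\to\Z$ a \emph{rounding map} if $\rho(x)-x$ is bounded. As in that paper, we use that rounding changes a linear combination $\sum_ic_ix_i$ by only $O(\sum_i|c_i|)$. Recall that a \emph{Hardy field} is a differential field of germs of real functions at $+\infty$. Theorem~\ref{thm:A} contains Theorem~\ref{thm:LPS} and also gives the following extension of it.

\begin{corollary}\label{cor:Hardy}
Let $g$ be a Hardy-field function of polynomial growth with $g(t)/t\to\infty$, and let $\rho$ be a rounding map. Then $x+y=\rho(g(z))$ is $2$-Ramsey if and only if $\rho(g(n))$ is even for infinitely many $n$.
\end{corollary}

The functions in Theorem~\ref{thm:B} are built to fit a coloring. Our last main result shows that Question~\ref{ques} also has a negative answer for elementary functions, but that among these the positive answer persists far beyond polynomial growth.

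\begin{mainthm}[Stretched exponentials]\label{thm:D}
Let $\rho$ be a rounding map, and put $f_\beta(n)=\rho(\exp(n^\beta))$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $0<\beta\le1/100$, then $x+y=f_\beta(z)$ is $2$-Ramsey if and only if $f_\beta$ takes infinitely many even values.
\item For Lebesgue-almost every $\beta\in(1/3,1)$, the equation $x+y=f_\beta(z)$ is not $2$-Ramsey.
\end{enumerate}
\end{mainthm}

\begin{remark}
For $\rho(x)=2\floor{x/2}$ the parity condition in (a) is automatic. The proof of (a) uses no equidistribution theorem for $\exp(n^\beta)$ modulo $1$, only the weaker estimate of Lemma~\ref{lem:window}. We have not optimized the constant $1/100$, and we do not decide the range $1/100<\beta\le1/3$.
\end{remark}

We record some explicit equations covered by these results and their proofs.

\begin{example}[Real powers and shifted primes]\label{exa:1}
The equation $x+y=\floor{z^c}$ is $2$-Ramsey for every real $c>1$. So is $x+y=p_z-1$, where $p_z$ denotes the $z$-th prime.
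\end{example}

\begin{example}[Quasi-polynomial growth]\label{exa:2}
The equation $x+y=2\floor{\exp((\log z)^c)}$ is $2$-Ramsey for every real $c>1$.
\end{example}

\section{Preliminaries}

\subsection{Switches of a coloring}

Let $f$ be increasing, and put $d(n)=f(n+1)-f(n)$. A $2$-coloring $\chi$ of $\N$ is \emph{$f$-avoiding} if \eqref{eq:main} has only finitely many monochromatic solutions. In that case we fix $z_0$ such that $f$ is positive and strictly increasing on $[z_0,\infty)$ and no monochromatic solution has $z\ge z_0$. A \emph{switch} is a number $k$ with $\chi(k)\ne\chi(k+1)$. We write $S(X)$ for the number of switches $k\le X$.

Throughout this subsection, $\chi$ is $f$-avoiding. It has infinitely many switches, since otherwise $(\floor{f(z)/2},\ceil{f(z)/2},z)$ would be monochromatic for all large $z$. The next observation, for $z'=z+1$, underlies the arguments of \cite{Pach18,LPS22}.

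\begin{lemma}\label{lem:reflect}
Let $z_0\le z<z'$, where $z$ and $z'$ have different colors, and let $A$ be the color class of $z$. If $x\in A$ and $x<f(z)$, then
\[
f(z)-x\notin A\qquad\text{and}\qquad x+f(z')-f(z)\in A.
\]
\end{lemma}

\begin{proof}
The positive integer $y=f(z)-x$ cannot have the color of $z$, so it has the color of $z'$. Hence the positive integer $f(z')-y$ does not have the color of $z'$.
\end{proof}

The following is a one-sided variant of the periodicity lemma of Fine and Wilf~\cite{FW65}.

\begin{lemma}\label{lem:period}
Let $z_0\le k<k'$, where $k,k'$ are consecutive switches. If $d(k')<f(k)$, then $\chi$ has period $\gcd(d(k),d(k'))$ on $[1,f(k)]$.
\end{lemma}

\begin{proof}
Put $d=d(k)$ and $e=d(k')$, and let $A$ be the color class of $k$, so that $k'\notin A$. By Lemma~\ref{lem:reflect},
\[
x\in A\implies x+d\in A\quad(1\le x<f(k)),\qquad
x+e\in A\implies x\in A\quad(1\le x<f(k')).
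\]
For $0\le a<f(k)-e$, let $W=\{a+1,\dots,a+d+e\}$. Define $\tau:W\to W$ by $\tau(x)=x+d$ if $x\le a+e$, and $\tau(x)=x-e$ otherwise. Since $a+e<f(k)$ and $a+d<f(k+1)\le f(k')$, the map $\tau$ sends $A\cap W$ into itself. But $\tau$ is the rotation by $d$ modulo $d+e$, whose cycles are the residue classes modulo $\gcd(d,e)$ in $W$. Thus $\chi$ has period $\gcd(d,e)$ on each $W$. Any two points of $[1,f(k)]$ at distance $\gcd(d,e)$ lie in a common $W$.
\end{proof}

\subsection{Derivatives of stretched exponentials}

In the rest of this section we fix $0<\beta\le1/100$ and put $g(t)=\exp(t^\beta)$. For an integer $k$, large in terms of $\beta$, set
\begin{equation}\label{eq:param}
F=g(k),\qquad T=\frac{k^{1-\beta}}{\beta},\qquad r=\Bigl\lfloor\frac{\beta k^\beta}{2}\Bigr\rfloor,\qquad m=\ceil{k^{1/40}},\qquad \ell=m^{18}.
\end{equation}
Then $k^{0.99}\le T<k\le m^{40}$, $\ell/T\le k^{-1/2}$, and $r^2\log m=o(m)$. Uniformly on $[k,k+\ell]$ we have
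\begin{equation}\label{eq:loworder}
g'=(1+o(1))F/T,\qquad g''=(1+o(1))F/T^2.
\end{equation}
We also need bounds for derivatives whose order grows with $k$.

\begin{lemma}\label{lem:deriv}
For all $s\ge0$ and $t\in[k,k+\ell]$ we have $|g^{(s)}(t)|\le8F\,s!\,T^{-s}$. For $0\le s\le r$ we have $g^{(s)}(k)\ge F(2T)^{-s}$.
\end{lemma}

\begin{proof}
The closed disc of radius $T$ about $t$ lies in the right half-plane, and on it $|g|\le\exp((k+2T)^\beta)\le e^2F$. Cauchy's estimate gives the upper bound.

For the lower bound, write $g^{(s)}(t)=g(t)t^{-s}Q_s(t^\beta)$, where $Q_0=1$ and
\[
Q_{s+1}(y)=(\beta y-s)Q_s(y)+\beta yQ_s'(y).
\]
By induction, for $s\le r$ the polynomial $Q_s$ has nonnegative coefficients in powers of $y-k^\beta$. Hence $Q_{s+1}(k^\beta)\ge\frac12\beta k^\beta Q_s(k^\beta)$ for $s<r$, and the bound follows.
\end{proof}

\subsection{Finite windows modulo one}

The next lemma shows that the differences $g(k+i)-g(k)$, $1\le i\le\ell$, cannot all lie close to the multiples of one real number. Its proof begins with two known devices. The first is the passage from near-integer values to a linear recurrence, as in Pisot's work~\cite{Pis38}. The second is the use of dilated auxiliary polynomials $P(x^a)$, as in Konyagin's work~\cite{Kon92}. We write $\normT{x}$ for the distance from $x$ to $\Z$. We also use Markov's inequality: a complex polynomial $q$ of degree at most $m$ satisfies $\sup_{[0,\ell]}|q'|\le2m^2\ell^{-1}\sup_{[0,\ell]}|q|$.

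\begin{lemma}[Window estimate]\label{lem:window}
For all large $k$ and all real $\lambda$ with $T^2m^{-33}\le\lambda F\le F$, there is an integer $1\le i\le\ell$ such that
\[
\normT{\lambda\bigl(g(k+i)-g(k)\bigr)}\ge m^{-2}.
\]
\end{lemma}

\begin{proof}
Suppose not. Put $\eta=m^{-2}$, $\Lambda=\lambda F$ and $\varphi(u)=\lambda(g(k+u)-g(k))$. For $0\le i\le\ell$, let $N_i$ be the integer nearest to $\varphi(i)$. Let $\psi$ be the Taylor polynomial of $\varphi$ at $0$ of degree $r-1$. By Lemma~\ref{lem:deriv}, on $[0,\ell]$ we have
\begin{equation}\label{eq:taylor}
|\varphi-\psi|\le8\Lambda(\ell/T)^r\le8\exp\bigl(k^\beta-\tfrac r2\log k\bigr)\le\eta.
\end{equation}
Thus $|N_i-\psi(i)|\le2\eta$ for $0\le i\le\ell$.

\smallskip
\emph{Step 1: a linear recurrence.}
The vector $(\sum_{j\in J}j^s)_{0\le s<r}$ takes at most $(m^r+1)^r<2^m$ values as $J$ ranges over the subsets of $\{0,\dots,m-1\}$. Two subsets with the same vector give a nonzero polynomial $P(x)=\sum_jc_jx^j$ of degree less than $m$, with $c_j\in\{0,\pm1\}$, that is divisible by $(x-1)^r$. After dividing by a power of $x$, we may assume $P(0)\ne0$. We have $\sum_jc_j\psi(i+aj)=0$ for all $i,a$. Since $2\eta m<1$, it follows that
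\[
\sum_jc_jN_{i+aj}=0\qquad\text{whenever }i\ge0,\ a\ge1,\ i+a\deg P\le\ell.
\]
Let $E$ be the shift operator on sequences. Using the case $a=1$, extend $N$ to an integer sequence $(N_i)_{i\ge0}$ with $P(E)N=0$. For $1\le a\le m$, the sequence $P(E^a)N$ satisfies the same recurrence and begins with $m$ zeros, so it vanishes. Hence the monic minimal polynomial $G\in\Q[x]$ of $N$ divides each $P(x^a)$.

If $G(\zeta)=0$, then $\zeta\ne0$ and $\zeta,\zeta^2,\dots,\zeta^m$ are roots of $P$. Two of them coincide, so $\zeta$ is a root of unity of order less than $m$. Write $G=\prod_{\zeta\in Z}(x-\zeta)^{t_\zeta}$, where $Z$ is the set of roots. Then
\[
N_i=\sum_{\zeta\in Z}p_\zeta(i)\zeta^i,\qquad\sum_{\zeta\in Z}t_\zeta<m,
\]
where $p_\zeta$ is a polynomial of degree exactly $t_\zeta-1$. If $1\notin Z$, put $p_1=0$ and $t_1=0$.

\smallskip
\emph{Step 2: the leading coefficients are small.}
Let $q_1=p_1-\psi$, and $q_\zeta=p_\zeta$ for $\zeta\in Z\setminus\{1\}$. There are at most $m$ of these polynomials, each has degree less than $m$, and $|\sum_\zeta q_\zeta(i)\zeta^i|\le2\eta$ for $0\le i\le\ell$. Let $B=|q_\xi(u)|$ be the maximum of all the $|q_\zeta|$ on $[0,\ell]$. By Markov's inequality, $|q_\zeta'|\le\kappa B$ on $[0,\ell]$, where $\kappa=2m^{-16}$.

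Average $\xi^{-i}\sum_\zeta q_\zeta(i)\zeta^i$ over $2m^3$ consecutive integers of $[0,\ell]$, all within distance $2m^3$ of $u$. Replacing each $q_\zeta(i)$ by $q_\zeta(u)$ changes the average by at most $2m^4\kappa B\le B/4$. For $\zeta\ne\xi$ we have $|\zeta-\xi|\ge4/m^2$, so the average of $(\zeta/\xi)^i$ has modulus at most $1/(4m)$. Therefore $2\eta\ge B/2$. Repeated use of Markov's inequality gives
\begin{equation}\label{eq:q}
|q_\zeta^{(s)}(0)|\le4\eta\kappa^s\qquad(s\ge0).
\end{equation}

For $\zeta\in Z$, let $b_\zeta$ be the nonzero constant $p_\zeta^{(t_\zeta-1)}$. We claim that $1\in Z$ and
\begin{equation}\label{eq:b}
|b_\zeta|<(3m)^{-t_\zeta}\qquad(\zeta\in Z).
\end{equation}
For $\zeta\ne1$ this follows from \eqref{eq:q}. Put $t=t_1$. If $\max(t,1)\le s\le r$, then
\begin{equation}\label{eq:Lambda}
\Lambda\le4\eta(2T\kappa)^s.
\end{equation}
Indeed, for $s<r$ we have $\Lambda(2T)^{-s}\le\psi^{(s)}(0)=-q_1^{(s)}(0)$ by Lemma~\ref{lem:deriv}, and for $s=r$ we use \eqref{eq:taylor}. If $t\le2$, then $s=2$ gives $\Lambda\le64T^2m^{-34}$, contrary to the hypothesis. So $t\ge3$.

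If $t>r$, then $\psi^{(t-1)}=0$. If $t\le r$, then Lemma~\ref{lem:deriv} and \eqref{eq:Lambda} give
$|\psi^{(t-1)}(0)|\le8\Lambda(m/T)^{t-1}\le T(2m\kappa)^t$.
In both cases, using \eqref{eq:q} and $t\ge3$,
\[
(3m)^t|b_1|\le m^{40}(12m^{-14})^t+3m(6m^{-15})^{t-1}<1.
\]
This proves \eqref{eq:b}.

\smallskip
\emph{Step 3: a nonzero integer of modulus less than one.}
For $\zeta\in Z$, put $G_\zeta(x)=G(x)/(x-\zeta)$ and
\[
\gamma_\zeta=(G_\zeta(E)N)_0=b_\zeta\,\zeta^{t_\zeta-1}\prod_{\xi\in Z\setminus\{\zeta\}}(\zeta-\xi)^{t_\xi}.
\]
The first expression shows that $\gamma_\zeta$ is an algebraic integer, and that a Galois automorphism sending $\zeta$ to $\zeta'$ sends $\gamma_\zeta$ to $\gamma_{\zeta'}$. The second shows that $\gamma_\zeta\ne0$. Hence $\Gamma=\prod_\zeta\gamma_\zeta^{t_\zeta}$ is a nonzero rational integer.

Let $\theta=1-1/m$. We have
\[
\sum_{\zeta,\xi\in Z}t_\zeta t_\xi\log|1-\theta\zeta\bar\xi|
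=-\sum_{j\ge1}\frac{\theta^j}{j}\Bigl|\sum_{\zeta\in Z}t_\zeta\zeta^j\Bigr|^2\le0
\]
and $|\zeta-\xi|\le\theta^{-1/2}|1-\theta\zeta\bar\xi|$. Separating the diagonal terms and using $\sum t_\zeta\le m-1$, we obtain
\[
\sum_{\zeta\ne\xi}t_\zeta t_\xi\log|\zeta-\xi|
\le\log m\sum_\zeta t_\zeta^2+\frac{(\sum_\zeta t_\zeta)^2}{2(m-1)}
\le\log(3m)\sum_\zeta t_\zeta^2.
\]
Together with \eqref{eq:b}, this gives $|\Gamma|<1$, a contradiction.
\end{proof}

\section{Proof of the main results}

The positive results rest on two competing properties of an $f$-avoiding coloring. Its switches must be rare, and yet every switch $k$ forces many further switches below $f(k)$.

\begin{proposition}[Switches are rare]\label{prop:rare}
Let $f\in\mathcal F_3$ and let $\chi$ be $f$-avoiding. Then all sufficiently large consecutive switches $k<k'$ satisfy
\[
d(k')\ge f(k),\qquad\text{and hence}\qquad f(k')\ge3f(k).
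\]
In particular, $S(n)=O(\log f(n))$.
\end{proposition}

\begin{proof}
Enlarge $z_0$ so that $d(n)\le f(n)/3$ for $n\ge z_0$. Suppose that $k<k'$ are consecutive switches with $k\ge z_0$ and $d(k')<f(k)$. We show that $f(z)$ is odd for all $z_0\le z\le k$. Since $f$ takes infinitely many even values, this bounds $k$.

By Lemma~\ref{lem:period}, $\chi$ agrees on $[1,f(k)]$ with a periodic coloring of $\Z$ whose least period $p$ divides $d(k)$. In particular $p\le f(k)/3$. Let $A,B\subset\Z/p\Z$ be the classes of this periodic coloring that have the colors $\chi(k)$ and $\chi(k+1)$. Using representatives in $[1,p]$, we see that $f(k)-A\subset B$. Using representatives in $(d(k),d(k)+p]$, we see that $f(k+1)-B\subset A$. All integers involved here lie in $[1,f(k)]$. Thus $|A|=|B|$.

Now let $z\ge z_0$ satisfy $p<f(z)\le f(k)$. The reflection $x\mapsto f(z)-x$ of $\Z/p\Z$ maps the class with color $\chi(z)$ into the other class. Since the classes have equal size, it interchanges them. This has two consequences:
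\begin{enumerate}[label=\textup{(\roman*)}]
\item $f(z)$ is odd, because the reflection has no fixed point;
\item any two such values $f(z)$ are congruent modulo $p$, because their difference is a period.
\end{enumerate}
Suppose that $p\ge f(z_0)$, and let $z>z_0$ be least with $f(z)>p$. Then $f(z)\le4p/3$, so $0<d(z)<p$ and $f(z+1)\le16p/9\le f(k)$. This contradicts (ii). Hence $p<f(z_0)$, and (i) applies to all $z_0\le z\le k$.
\end{proof}

\begin{proposition}[Switches multiply]\label{prop:many}
Let $f\in\mathcal F_3$ and let $\chi$ be $f$-avoiding. For every sufficiently large switch $k$ and every integer $K\ge3$ with $f(k)\ge Kd(k)$, the interval $(d(k),f(k))$ contains at least $2K-3$ switches.
\end{proposition}

\begin{proof}
Let $A$ be the color class of $k$, let $a=\min A$, and put $d=d(k)$. There are only two possible values of $a$, so Proposition~\ref{prop:rare} gives $d>2a$ when $k$ is large. By Lemma~\ref{lem:reflect} and induction on $j\ge0$,
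\[
a+jd\in A\quad\text{and}\quad f(k)-a-jd\notin A\qquad\text{whenever }a+jd<f(k).
\]
So within $[a,f(k)-a]$ each color contains a whole residue class modulo $d$. The $K-1$ points $a+d,\dots,a+(K-1)d$ lie in $A$, and between any two consecutive ones there is a point outside $A$. The last of them is followed by $f(k)-a\notin A$. This gives $2K-2$ points of alternating colors in $(d,f(k))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}\textup{(a)}]
Suppose that $\chi$ is $f$-avoiding, and choose $C,C'$ with $\max(1,\deg f)<C<C'<2K-3$. By Proposition~\ref{prop:rare}, the intervals $(d(k),f(k))$ belonging to distinct large switches $k$ are disjoint. For large $k\le X$ they lie in $[1,X^C]$. Proposition~\ref{prop:many} therefore gives
\[
S(X^C)\ge(2K-3)S(X)-O(1).
\]
As $S(X)\to\infty$, there is $X_0\ge2$ such that $S(X_0)\ge1$ and $S(X^C)\ge C'S(X)$ for $X\ge X_0$. Hence $S(X_0^{C^j})\ge(C')^j$ for all $j$. But Proposition~\ref{prop:rare} gives $S(X)=O(\log X)$, so $S(X_0^{C^j})=O(C^j)$. This is a contradiction.
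\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The parity coloring shows that the condition is necessary. If it holds, then $f\in\mathcal F_K$ for every $K\ge3$, and Theorem~\ref{thm:C}(a) applies once $2K-3>\deg f$.
\end{proof}

For the counterexamples we first construct the coloring, from a sequence of additive semigroups, and then choose $f$ to fit it.

\begin{proposition}\label{prop:construction}
Let $4\le K_1\le K_2\le\cdots$ be integers with $K_i=O(\sqrt i)$. Put $M_0=2$ and $M_i=8K_i^3M_{i-1}$. For $r\ge1$, let $j(r)$ be the least $j$ with $\sum_{i=1}^j(2K_i-1)\ge r$. There are a strictly increasing $f:\N\to2\N$, an $f$-avoiding coloring, and a partition of $\N$ into finite intervals $I_0<I_1<\cdots$, such that for all large $r$ and all $n\in I_r$,
\[
\frac{f(n+1)}{f(n)}\le1+\frac1{K_{r-1}-1},\qquad n>M_{j(r)-1},\qquad f(n)<M_r.
\]
\end{proposition}

\begin{proof}
Put $D_i=M_i/K_i=8K_i^2M_{i-1}$ and
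\[
\Sigma_i=\bigcup_{l\ge1}\bigl[\,lD_i,\ l(1+1/K_i)D_i\,\bigr].
\]
The set $\Sigma_i$ is closed under addition. Take the colors to be the residues modulo $2$. Give $[1,M_0]$ the color $0$. Give $x\in(M_{i-1},M_i]$ the color $i$ if $x\in\Sigma_i$, and the color $i-1$ otherwise.

Let $I_0<I_1<\cdots$ be the maximal monochromatic intervals, so that $I_r$ has color $r$. There are exactly $2K_i-1$ switches in $(M_{i-1},M_i]$. Hence, with $j=j(r)$,
\begin{equation}\label{eq:runs}
I_r\subset[D_j,D_{j+1}),\qquad|I_r|\ge D_j/K_j-1\ge M_{j-1}\ge2^j,\qquad\frac r{2K_r}\le j\le\frac{r+6}7.
\end{equation}

For $i\ge2$, let $V_i\subset(M_{i-1},M_i)$ consist of
\begin{enumerate}[label=\textup{(\roman*)}]
\item the numbers $lD_{i-1}$, for integers $K_{i-1}<l\le2K_{i-1}$;
\item the even numbers in $(2M_{i-1},M_i)$ that are not in $\Sigma_i+[0,M_{i-1}]$.
\end{enumerate}
We claim that no element of $V_i$ is a sum $x+y$ of two numbers of color $i$. Numbers of color $i$ below $M_i$ lie in $[1,M_{i-1}]\cup\Sigma_i$, which settles type (ii). For type (i), we have $x+y\le2M_{i-1}<D_i$, so $x,y\le M_{i-1}$ and $x,y\notin\Sigma_{i-1}$. With $D=D_{i-1}$ and $K=K_{i-1}$ we can therefore write
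\[
x=aD+u,\quad y=bD+v,\qquad aD/K<u<D,\quad bD/K<v<D,
\]
where $a,b\ge0$ are integers. If $D$ divides $x+y$, then $u+v=D$. Hence $a+b<K$ and $x+y\le KD$. This proves the claim.

Put $\lambda_i=1+1/(K_{i-1}-1)$. We next check that if $t\in V_i$, then its successor in $V_i\cup V_{i+1}$ is at most $\lambda_it$. This is clear for steps between numbers of type (i), and for steps of length $2$. Every other step starts at $t=lD_i-2$ with $1\le l\le K_i$, and has length at most $lD_i/K_i+3M_{i-1}$. This is at most $t/(K_i-1)$, since $3(K_i-1)M_{i-1}+2\le D_i/K_i$.

Let $V_i'$ be a minimal subset of $V_i$ that contains $\min V_i$ and $\max V_i$ and has consecutive ratios at most $\lambda_i$. By minimality, the product of two successive ratios exceeds $\lambda_i$. So $|V_i'|=O(K_i\log K_i)$. On the other hand, counting the even numbers in $(2M_{i-1},D_i)$ gives $|V_i|\ge M_{i-1}$. By \eqref{eq:runs} and $K_r=O(\sqrt r)$, there is $r_0$ such that
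\[
|V_r'|\le|I_r|\le|V_r|\quad\text{and}\quad2\max I_r\le M_{r-1}\qquad(r\ge r_0).
\]

For $r\ge r_0$, let $f$ map $I_r$ increasingly onto a set of size $|I_r|$ that contains $V_r'$ and is contained in $V_r$. For $n<\min I_{r_0}$, put $f(n)=2n$. Then $f$ is strictly increasing and even-valued, and it satisfies the stated bounds. By the claim, no monochromatic solution has $z\ge\min I_{r_0}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}\textup{(b)}]
Apply Proposition~\ref{prop:construction} with $K_i=K+1$ for all $i$. Then $f\in\mathcal F_K$. The sequence $(M_i)$ is geometric and $r\le(2K+1)j(r)$, so
\[
\deg f\le\limsup_{r\to\infty}\frac{\log M_r}{\log M_{j(r)-1}}\le2K+1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Apply Proposition~\ref{prop:construction} with $K_r\to\infty$ so slowly that $K_r^2\le\min(r,\inf_{n\ge r}\omega(n))$ for large $r$. Then $f(n+1)/f(n)\to1$. We have $\log M_r=O(r\log K_r)$, and \eqref{eq:runs} gives $M_{j(r)-1}\ge2^{r/(2K_r)}$. Every $n\in I_r$ satisfies $n\ge r$, so for large $r$,
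\[
\frac{\log f(n)}{\log n}=O(K_r\log K_r),\qquad\text{and hence}\qquad\frac{\log f(n)}{\log n}\le K_r^2\le\omega(n).\qedhere
\]
\end{proof}

We turn to stretched exponentials, for which counting switches no longer gives a contradiction. Instead we combine many of the translations from Lemma~\ref{lem:reflect}.

\begin{proposition}\label{prop:cover}
Let $0<\beta\le1/100$, use the notation \eqref{eq:param}, and put $\sigma_i=g(k+i)-g(k)$. For all large $k$ and all $Y\in[F/2,F]$, there are integers $n_1,\dots,n_\ell\ge0$ with
\[
\sum_in_i\sigma_i=Y+O(1),\qquad\sum_in_i\le k,
\]
where the implied constant is absolute.
\end{proposition}

\begin{proof}
Put $i_*=m^{16}$. Let $H_{i_*}=\ceil{3Tm^{-32}}\ge m^2$, and let $H_i=m^2$ for all other $1\le i\le\ell$. We claim that for every integer $1\le h\le\sigma_1$ there is $i\le\ell$ with
\begin{equation}\label{eq:freq}
\normT{h\sigma_i/\sigma_1}\ge1/H_i.
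\end{equation}
By \eqref{eq:loworder}, we have $\sigma_1=(1+o(1))F/T$ and $\sigma_{i_*}/\sigma_1=i_*+(1+o(1))m^{32}/(2T)$. So $i=i_*$ works for $h\le2Tm^{-33}$. For larger $h$, apply Lemma~\ref{lem:window} with $\lambda=h/\sigma_1$.

Let $L=\ceil{3k^\beta}$. Let $X_i$ be a sum of $L$ random variables uniform on $\{0,\dots,H_i-1\}$, all these variables being independent, and put $X=\sum_iX_i\sigma_i$. Since $\sigma_i\le2iF/T$, we always have
\[
0\le X\le\frac{2LF}{T}\bigl(m^{38}+m^{16}H_{i_*}\bigr)=o(F).
\]
Let $\mu$ be the distribution of $X/\sigma_1$ modulo $1$. By \eqref{eq:freq} and the bound for a geometric sum, $|\widehat\mu(h)|\le2^{-L}\le F^{-2}$ for $1\le h\le\sigma_1$. The Erd\H os--Tur\'an inequality \cite[Chapter~2]{KN74} states that, for every arc $J$ and every $H\in\N$,
\[
\bigl|\mu(J)-|J|\bigr|=O\Bigl(\frac1H+\sum_{h=1}^H\frac{|\widehat\mu(h)|}h\Bigr).
\]
For $H=\floor{\sigma_1}$ the right side is $O(1/\sigma_1)$. So some value of $X$ is congruent to $Y+O(1)$ modulo $\sigma_1$. As $X=o(F)$, adding a nonnegative multiple of $\sigma_1$ gives the required representation. Finally, $\sum_in_i\le(F+O(1))/\sigma_1\le2T\le k$.
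\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}\textup{(a)}]
Only sufficiency needs proof. Suppose that $f=f_\beta$ takes infinitely many even values, so that $f\in\mathcal F_3$, and that $\chi$ is $f$-avoiding. By Proposition~\ref{prop:rare}, large consecutive switches $j<j'$ satisfy $(j')^\beta-j^\beta\ge1$. By concavity,
\begin{equation}\label{eq:spacing}
j'-j\ge j^{1-\beta}/\beta.
\end{equation}
Let $k$ be a large switch, let $A$ be its color class, and use the notation \eqref{eq:param}. Since $\ell<T$, \eqref{eq:spacing} shows that $k+1,\dots,k+\ell\notin A$.

By Lemma~\ref{lem:reflect}, the number $\min A+d(k)=(1+o(1))F/T$ lies in $A$. It grows faster than any power of $k$, so by \eqref{eq:spacing} at most one switch lies within distance $2k^2$ of it. Hence there is an integer $x_0=(1+o(1))F/T$ such that $A$ contains every integer in $[x_0-k^2,x_0+k^2]$.

Apply Proposition~\ref{prop:cover} with $Y=f(k)-2x_0$, and put
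\[
x=x_0+\sum_{i=1}^\ell n_i\bigl(f(k+i)-f(k)\bigr),\qquad y=f(k)-x.
\]
The rounding errors add up to $O(k)$, so $y=x_0+O(k)$ and $y\in A$. In particular $x<f(k)$. The number $x$ is reached from $x_0\in A$ by positive steps $f(k+i)-f(k)$, so repeated use of Lemma~\ref{lem:reflect} gives $x\in A$. Then $(x,y,k)$ is a monochromatic solution, a contradiction.
\end{proof}

For $\beta>1/3$ there are few enough sums of translations that they typically avoid the values of $f$ altogether.

\begin{lemma}\label{lem:generic}
Let $1/3<\beta_0<1$ and $(1-\beta_0)/2<\gamma<\beta_0$. For almost every $\beta\in[\beta_0,1)$ the following holds for all large $k$. If $j\ge1$, and $u_0,\dots,u_j\le k$ and $v_1,\dots,v_j>k$ are positive integers, then
\[
R(\beta):=\sum_{l=0}^j\exp(u_l^\beta-k^\beta)-\sum_{l=1}^j\exp(v_l^\beta-k^\beta)
\]
satisfies $|R(\beta)|>k^3\exp(-k^\gamma)$.
\end{lemma}

\begin{proof}
Let $k$ be large and put $T_0=k^{1-\beta_0}$. Constants may depend on $\beta_0$. We need only consider tuples for which $|R(\beta)|\le1$ for some $\beta\in[\beta_0,1)$. For such a tuple and such a $\beta$,
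\[
\sum_{l=1}^j\bigl(1-\exp(u_l^\beta-k^\beta)\bigr)+\sum_{l=1}^j\bigl(\exp(v_l^\beta-k^\beta)-1\bigr)\le2.
\]
A point at distance $s$ from $k$ contributes at least $c\min(s/T_0,1)$ to the left side, for some $c>0$. So only $O(1)$ of the points are farther than $T_0$ from $k$, and the distances of the others from $k$ add up to $O(T_0)$. Also $j=O(T_0)$ and every $v_l\le2k$. An integer $n$ has $\exp(O(\sqrt n))$ partitions. Up to reordering, there are therefore at most $k^{O(1)}\exp(O(\sqrt{T_0}))$ tuples to consider.

The derivative of $\exp(z^\beta-k^\beta)$ with respect to $\beta$ is
\[
\exp(z^\beta-k^\beta)\,(z^\beta\log z-k^\beta\log k).
\]
It is nonpositive for $z\le k$, and at least $(k+1)^\beta-k^\beta\ge1/k$ for $z>k$. Thus $R'\le-1/k$ on $[\beta_0,1)$. For each tuple the desired inequality therefore fails on a set of measure at most $2k^4\exp(-k^\gamma)$. Since $\sqrt{T_0}=o(k^\gamma)$, the total measure is summable over $k$, and the Borel--Cantelli lemma applies.
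\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}\textup{(b)}]
Letting $\beta_0$ decrease to $1/3$ along a sequence, we see that it suffices to treat $\beta$ as in Lemma~\ref{lem:generic}. Put $f=f_\beta$ and $w(k)=\ceil{\exp(-k^\gamma)f(k)}$.

We first construct a pattern for a single switch. Let $k$ be large and write $F=f(k)$ and $w=w(k)$. Let $\Delta_j$ be the set of sums of $j$ differences $f(v)-f(u)$ with $u\le k<v$, and let $\Delta_0=\{0\}$. Write $\Delta_j(s)=\Delta_j+[-sw,sw]$. Then
\begin{equation}\label{eq:miss}
f(z)\notin\Delta_j(4j+4)\qquad(z\le k,\ j\ge1).
\end{equation}
For $j\le k$ this follows from Lemma~\ref{lem:generic}, since rounding contributes $O(k)$. For $j>k$ it follows from $\min\Delta_j=jd(k)\ge2jF/k$ and $w=o(F/k)$.

Divide the integers in $[1,F/2]$ and those in $(F/2,F]$ into intervals containing between $w$ and $2w$ integers. Call these the lower and upper \emph{blocks}. Put $P=\bigcup_{j\ge0}\Delta_j(4j+2)$, and let $U_k$ be the union of
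\begin{itemize}
\item the lower blocks that meet $\Delta_j(4j)$ for some $j\ge1$;
\item the upper blocks that are disjoint from $f(z)-P$ for every $z\le k$.
\end{itemize}
Every element of $U_k$ exceeds $2w$. We claim that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $x+y\ne f(z)$ whenever $z\le k$, $x\in U_k\cup[1,w]$ and $y\in U_k$;
\item $x+y\ne f(z)$ whenever $z>k$ and $x,y\in[1,F]\setminus U_k$.
\end{enumerate}

Suppose that (i) fails. The smaller of $x,y$ is at most $F/2$, so it lies in $P$. The larger one then lies in $f(z)-P$, so it is not in an upper block of $U_k$. Hence both are at most $F/2$. Then $x\in\Delta_i(4i+2)$ and $y\in\Delta_j(4j+2)$ for some $i\ge0$ and $j\ge1$, contrary to \eqref{eq:miss}.

Suppose that (ii) fails, with $x\le y$. Then $y>F/2$ and $y\notin U_k$, so $y$ is within $2w$ of $f(u)-P$ for some $u\le k$. Hence $x=f(z)-y\in\Delta_j(4j)$ for some $j\ge1$. Since $x\notin U_k$, this forces $x>F/2$. But then $x$ too is within $2w$ of $f(u')-P$ for some $u'\le k$. This gives $f(u')\in\Delta_{i+j}(4(i+j)+4)$ for some $i\ge0$, again contrary to \eqref{eq:miss}.

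We now join these patterns, with the residues modulo $2$ as colors. Choose a large $k_1$, put $F_0=k_1$, give $[1,F_0]$ the color $1$, and give $F_0+1$ the color $0$. We maintain the following conditions before stage $i\ge1$:
\begin{itemize}
\item $[1,F_{i-1}+1]$ is colored, and $F_{i-1}+1$ has color $i-1$;
\item the first $i$ switches $k_1<\dots<k_i$ lie in $[1,F_{i-1}]$;
\item $F_{i-1}\le w(k_i)$.
\end{itemize}
They hold for $i=1$. At stage $i$, put $F_i=f(k_i)$. Give $U_{k_i}\cup\{F_i+1\}$ the color $i$, and give the rest of $(F_{i-1},F_i]$ the color $i-1$. This agrees with the color already given to $F_{i-1}+1$. It creates at least one new switch, so the first two conditions persist.

For the third, put $\delta=(\beta-\gamma)/2$. Each new switch $j'$ is the right endpoint of a block and is at least $2w(k_i)$. So the preceding switch $j$ satisfies
\[
j'-j\ge w(k_i)\ge F_i^{1-\delta}\ge(j')^{1-\delta}.
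\]
Consequently $(j')^\beta-j^\beta\ge\beta(j')^{\beta-\delta}$. As $\beta-\delta>\gamma$ and $k_1$ is large, this gives $f(j)\le w(j')$. Every switch after $k_1$ was created at some stage, so in particular $F_i\le w(k_{i+1})$. The construction therefore colors all of $\N$.

Finally, suppose that $x+y=f(z)$ is monochromatic, with $x\le y$ and $z\in(k_{i-1},k_i]$ for some $i\ge2$. The common color is $i$, and $y<F_i$. If $y>F_{i-1}$, then $y\in U_{k_i}$ and $x\in U_{k_i}\cup[1,w(k_i)]$, which contradicts (i). Otherwise $x,y\in[1,F_{i-1}]\setminus U_{k_{i-1}}$, which contradicts (ii) for $k_{i-1}$. So the coloring is $f$-avoiding.
\end{proof}

\section{Examples}

\begin{proof}[Proof of Corollary~\ref{cor:Hardy}]
The functions $g'$ and $g'/g$ lie in a Hardy field, so they have limits in $[-\infty,\infty]$. Since $g(t)/t\to\infty$ we get $g'\to\infty$, and since $g$ has polynomial growth we get $g'/g\to0$. Thus $\rho\circ g$ is increasing, has polynomial growth, and has consecutive ratios tending to $1$. Theorem~\ref{thm:A} applies.
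\end{proof}

\begin{proof}[Proof of Example~\ref{exa:1}]
If $c$ is an integer, then $n^c$ is even for even $n$. Otherwise $n^c/2$ is uniformly distributed modulo $1$ \cite[Chapter~1]{KN74}, so $\floor{n^c}$ is even for infinitely many $n$. In both cases Corollary~\ref{cor:Hardy} applies.

The sequence $p_n-1$ is increasing, and it is even for $n\ge2$. By the prime number theorem it is asymptotic to $n\log n$, so it satisfies the remaining hypotheses of Theorem~\ref{thm:A}.
\end{proof}

\begin{proof}[Proof of Example~\ref{exa:2}]
The function $f(n)=2\floor{\exp((\log n)^c)}$ belongs to $\mathcal F_3$ and satisfies $f(n)/d(n)\ge\sqrt n$ for large $n$. Suppose that $\chi$ is $f$-avoiding, and let $k$ be a large switch. Proposition~\ref{prop:many} gives $S(f(k))\ge2\floor{\sqrt k}-3$. Proposition~\ref{prop:rare} gives
\[
S(f(k))=O\bigl(\log f(f(k))\bigr)=O\bigl((\log k)^{c^2}\bigr).
\]
These bounds are incompatible.
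\end{proof}

\end{document}
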